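\documentclass{amsart}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\pr}[1]{{\bf P}^{#1}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\End}{{\mathcal E}nd\,}

\begin{document}

\title[Unbalanced plane rational curves]{On unbalanced plane rational curves
and a count of linear conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gimigliano, Harbourne and Id\`a proved that the blow up of $\pr2$ at nine
generic points has finitely many Ascenzi exceptional curves, of which a single
type is unbalanced, and infinitely many unbalanced non-Ascenzi ones. We give a
short proof that uses no cohomology on the surface. It consists of a count of
linear conditions, the Cauchy--Schwarz inequality and a reduction modulo 2.
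The same count leads to their theorem on seven points without tables. In a last,
independent section we prove their conjectured characterization of the
unbalanced exceptional curves for nine points.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of any characteristic.
Let $C\subset\pr2$ be a rational curve of degree $d$, and let
$\varphi:\pr1\to\pr2$ be a birational parameterization of $C$. Then
$$\varphi^*\Omega_{\pr2}(1)\cong\OO_{\pr1}(-a_C)\oplus\OO_{\pr1}(-b_C),
\qquad 0\le a_C\le b_C,\quad a_C+b_C=d.$$
The \emph{splitting gap} is $\gamma_C=b_C-a_C=d-2a_C$. The curve is
\emph{balanced} if $\gamma_C\le1$ and \emph{unbalanced} otherwise.
Ascenzi \cite{As} showed that a general rational curve is balanced, and that one
point of high enough multiplicity determines the gap. The second result is the
reason for the following terminology, taken from \cite{GHI}.

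\begin{defn}
The curve $C$ is \emph{Ascenzi} if $d\le 2m+1$, where $m$ is the largest
multiplicity of a point of $C$.
\end{defn}

For other curves the multiplicities need not determine the gap (see \cite{BGI}).
The case which matters for resolutions of fat point ideals
\cite{FHH,GHI1,GHI2} is that of generic singular points. So let
$\pi:X\to\pr2$ be the blow up of distinct points $p_1,\dots,p_r$, let
$E_i=\pi^{-1}(p_i)$, and let $L$ be the pullback of a line. The points are
\emph{generic} if their affine coordinates are algebraically independent over the
prime field; very general points would serve equally well. A curve of class
$dL-\sum m_iE_i$ has \emph{type} $(d,m_1,\dots,m_r)$, and exponents in a type
denote repetition. For a smooth rational curve $D\subset X$, the notions above
refer to $\pi(D)$, and the $E_i$ count as Ascenzi and balanced. Such a curve is
\emph{exceptional} if $D^2=-1$. By adjunction it then satisfies
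\begin{equation}\label{exc}
\sum m_i=3d-1,\qquad \sum m_i^2=d^2+1.
\end{equation}

All exceptional curves are Ascenzi when $r\le8$. Our purpose is to give a simple
proof of the main theorem of Gimigliano, Harbourne and Id\`a, which treats the
next case \cite[Theorem 2]{GHI}.

\begin{mainthm}\label{main}
Let $X$ be the blow up of $\pr2$ at nine generic points.
\begin{itemize}
\item[(a)] The Ascenzi exceptional curves on $X$ are finite in number.
\item[(b)] Up to the order of the multiplicities, exactly one of their types is
unbalanced, namely $(4,3,1^8)$.
\item[(c)] Infinitely many exceptional curves on $X$ are non-Ascenzi and
unbalanced.
\end{itemize}
\end{mainthm}

As in \cite{GHI}, part (c) comes from a parity criterion. For generic points this
is \cite[Theorem 3]{GHI}; our proof does not depend on the position of the points.

\begin{mainthm}\label{parity}
Let $E$ be an exceptional curve of type $(d,m_1,\dots,m_9)$ on the blow up of
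$\pr2$ at any nine distinct points. If $d$ is even and all the $m_i$ are odd, then
$a_E\le(d-2)/2$, that is, $\gamma_E\ge2$.
\end{mainthm}

The only earlier proofs we know are the original ones. There, Theorem
\ref{parity} is obtained from the divisor $A=(E+K_X+L)/2$. One shows that $A$ is
nef, using the structure of the effective monoid of $X$. One then deduces
$h^1(A)=0$ from a vanishing theorem for anticanonical surfaces, and compares
multiplication maps on $X$ and on $E$. Theorem \ref{main} uses in addition a
parameterization of the exceptional classes by a rank 8 lattice, a constrained
optimization, and the theorem that every solution of \eqref{exc} is the type of an
irreducible curve.

None of this is needed below. We keep from \cite[\S2.6]{GHI} the idea of
restricting a linear syzygy from the plane, and we keep the numerical choice of
$A$. But the syzygy exists simply because it solves a linear system with more
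unknowns than equations. The two numbers being compared already occur in
\cite[\S3]{GHI2}, as an expected dimension in a postulation problem of the kind
introduced by Hirschowitz. The point here is that the inequality between them
suffices, with no need to know that the equations are independent. Parts (a) and (b) follow by
applying the Cauchy--Schwarz inequality, which is one of the steps in \cite{GHI},
directly to \eqref{exc}. For (c) we move the quartic in (b) by Cremona
transformations that act trivially modulo 2.

The complete proofs of Theorems \ref{main} and \ref{parity} are in
\S\ref{bounds} and \S\ref{nine}. The rest of the paper contains two supplements.
In \S\ref{seven} we recover the remaining theorem stated in the introduction of
\cite{GHI}, which is read off there from lists of Weyl group orbits.

\begin{mainthm}\label{seventhm}
Consider smooth rational curves on the blow up of $\pr2$ at $r$ generic points.
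\begin{itemize}
\item[(a)] The only non-Ascenzi type with $r\le6$ is $(10,4^6)$, and it is
balanced.
\item[(b)] For $r=7$ there are infinitely many non-Ascenzi types. Up to order, the
balanced ones are $(10,4^6,0)$, $(10,4^6,1)$ and $(15,6^6,2)$.
\end{itemize}
\end{mainthm}

In \S\ref{converse} we prove the converse of Theorem \ref{parity}. The two
statements together are \cite[Conjecture 1]{GHI}, for which we know of no earlier
proof.

\begin{mainthm}\label{conv}
Let $E$ be an unbalanced exceptional curve of type $(d,m_1,\dots,m_9)$ on the blow
up of $\pr2$ at nine generic points. Then $d$ is even, all the $m_i$ are odd, and
$\gamma_E=2$.
\end{mainthm}

\section{Bounding the splitting gap}\label{bounds}

\subsection{Syzygies and Ascenzi's bound}

Let $C$ be a rational plane curve of degree $d\ge2$, parameterized birationally by
binary forms $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ of degree $d$ without common
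factor. A \emph{syzygy} of degree $k$ is a nonzero triple
$\alpha=(\alpha_0,\alpha_1,\alpha_2)$ of binary forms of degree $k$ with
$\sum\alpha_j\varphi_j=0$. By the Euler sequence, $\varphi^*\Omega_{\pr2}(1)$ is
the kernel of $\varphi:\OO_{\pr1}^3\to\OO_{\pr1}(d)$. Hence $a_C$ is the least
degree of a syzygy.

For $p\in\pr2$, let $q_p$ be the greatest common divisor of the forms
$\ell(\varphi)$, where $\ell$ runs over the linear forms vanishing at $p$. Its
degree is the multiplicity of $C$ at $p$. Its zeros are the points of
$\varphi^{-1}(p)$, so distinct points give coprime forms. If a ternary form $F$
vanishes to order at least $n$ at $p$, then $F$ lies in the $n$-th power of the
ideal of $p$, so $q_p^n$ divides $F(\varphi)$.

\begin{lem}[Ascenzi \cite{As}]\label{lower}
If $C$ has a point $p$ of multiplicity $m$, then $a_C\ge\min(m,d-m)$.
Equivalently, $\gamma_C\le|d-2m|$.
\end{lem}

\begin{proof}
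Take $p=(1:0:0)$. Then $\varphi=(\varphi_0,q_pg,q_ph)$, where $g,h$ are coprime of
degree $d-m$ and $q_p$ is coprime to $\varphi_0$. For any syzygy $\alpha$, it
follows that $q_p$ divides $\alpha_0$. So the degree of $\alpha$ is at least $m$
unless $\alpha_0=0$. In that case $\alpha_1g=-\alpha_2h\ne0$, so $h$ divides
$\alpha_1$ and the degree is at least $d-m$.
\end{proof}

\subsection{Counting syzygies in the plane}

\begin{prop}\label{upper}
Let $C$ have multiplicities $m_1,\dots,m_r$ at distinct points $p_1,\dots,p_r$.
Let $e<d$ and $n_1,\dots,n_r$ be non-negative integers such that
$$\sum n_i(n_i+1)<e(e+2).$$
Then $a_C\le ed-\sum n_im_i$.
\end{prop}

\begin{proof}
The triples $(F_0,F_1,F_2)$ of ternary forms of degree $e$ with
$x_0F_0+x_1F_1+x_2F_2=0$ form a vector space of dimension
$3\binom{e+2}{2}-\binom{e+3}{2}=e(e+2)$. For each $i$ choose a coordinate $x_j$
which is nonzero at $p_i$, and require the two forms other than $F_j$ to vanish to
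order at least $n_i$ at $p_i$. This is a set of $n_i(n_i+1)$ linear conditions, and
the relation forces $F_j$ to vanish to that order as well. By hypothesis, some
nonzero triple satisfies all the conditions.

The binary forms $F_j(\varphi)$ are not all zero, since $C$ is irreducible of
degree $d>e$. They therefore form a syzygy of degree $ed$. Dividing it by the common
factor $\prod q_{p_i}^{n_i}$ gives a syzygy of degree $ed-\sum n_im_i$.
\end{proof}

\section{Splitting type of curves with assigned multiple points}

\subsection{Exceptional curves for nine points}\label{nine}

\begin{proof}[Proof of Theorem \ref{parity}]
The parity assumption excludes the curves $E_i$, so $d\ge2$ and all $m_i\ge1$. Put
$e=(d-2)/2$ and $n_i=(m_i-1)/2$. By \eqref{exc},
$$4\sum n_i(n_i+1)=\sum(m_i^2-1)=d^2-8<d^2-4=4e(e+2).$$
Hence Proposition \ref{upper} gives
\[
2a_E\le d(d-2)-\sum m_i^2+\sum m_i=d(d-2)-(d^2+1)+(3d-1)=d-2.\qedhere
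\]
\end{proof}

Genericity enters the proof of Theorem \ref{main} only through one classical fact
(\cite{N}; see also \cite[\S2]{DO}). The \emph{quadratic transformation} at three
indices $i,j,k$ is the linear involution of ${\rm Cl}(X)={\bf Z}^{10}$ which adds
$d-m_i-m_j-m_k$ to each of $d,m_i,m_j,m_k$. Let $W$ be the group generated by these
involutions. Then \emph{for generic points, $W$ permutes the classes of exceptional
curves}. Indeed, the quadratic Cremona map centered at $p_i,p_j,p_k$ presents $X$
as the blow up of another generic nine-tuple, the involution is the corresponding
change of basis, and the same types occur for all generic nine-tuples.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be an exceptional curve with $d\ge1$. Put $m=\max m_i$, which is the
largest multiplicity of a point of $\pi(E)$, and put $j=d-2m$. The Cauchy--Schwarz
inequality for the other eight multiplicities reads
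$(3d-1-m)^2\le8(d^2+1-m^2)$, by \eqref{exc}. Substituting $d=2m+j$ turns it into
\begin{equation}\label{cs}
(m-j-5)^2\le16(j+2).
\end{equation}

(a) If $E$ is Ascenzi, then $j\le1$, so \eqref{cs} gives $m\le12$ and $d\le25$.
This leaves finitely many classes, and a class of negative self-intersection
contains at most one irreducible curve.

(b) If $E$ is Ascenzi and unbalanced, then $d\ge2$, and $j\le-2$ by Lemma
\ref{lower}. Now \eqref{cs} forces $j=-2$ and $m=3$, so $d=4$. Since equality holds
in \eqref{cs}, the other eight multiplicities are equal, and the type is
$(4,3,1^8)$. Conversely, an exceptional curve $Q$ of this type is obtained from the
line through $p_2$ and $p_3$ by the quadratic transformations at $(1,4,5)$,
$(1,6,7)$ and $(1,8,9)$. It is Ascenzi, and it is unbalanced by Theorem
\ref{parity}.

(c) Since $\sum m_i<3d$, the three smallest multiplicities of an exceptional curve
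have sum less than $d$, so the quadratic transformation at those indices raises the
degree. Hence the orbit $W[Q]$ is infinite. The subgroup $W'\subset W$ which acts
trivially on the finite group ${\rm Cl}(X)/2{\rm Cl}(X)$ has finite index, so
$W'[Q]$ is infinite too. Like $Q$, every curve in this orbit has even degree and
odd multiplicities, and so is unbalanced by Theorem \ref{parity}. By (a), only
finitely many of them are Ascenzi.
\end{proof}

\subsection{Smooth rational curves for seven points}\label{seven}

Let $X$ be the blow up of seven points, no three on a line and no six on a conic.
We use the following standard facts \cite[Ch.~IV]{M}, \cite[Ch.~III]{Ko}. The
surface $X$ is del Pezzo, as is every smooth surface obtained from it by blowing
down. Its exceptional curves are the $E_i$, the lines through two of the points,
the conics through five, and the cubics of class $-K_X-E_i$. On a del Pezzo surface
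of Picard rank at least 3, the exceptional curves span the cone of curves.

For $1\le j\le6$, let $C_j$ be the exceptional conic which omits $p_j$ and $p_7$.
The curves $C_1,\dots,C_6,E_7$ are disjoint. Contracting them gives a second
morphism $\pi':X\to\pr2$, under which a line pulls back to
$H=5L-2(E_1+\dots+E_6)$.

\begin{prop}\label{sevenprop}
Let $D\subset X$ be a non-Ascenzi smooth rational curve of type
$(d,m_1,\dots,m_7)$, and let $m=\max m_i$. Then one of the following holds:
\begin{itemize}
\item[(i)] all the $m_i$ are positive and $a_D=m$, so that $\gamma_D=d-2m\ge2$;
\item[(ii)] up to order, the type is $(5n,(2n)^6,n-1)$ with $n\ge2$, or it is
$(10,4^6,0)$ and we set $n=2$; in both cases $a_D=2n+1$ and $\gamma_D=n-2$.
\end{itemize}
\end{prop}

\begin{proof}
Since $D$ is not Ascenzi, $d\ge4$, the curve $\pi(D)$ is singular, and $d\ge2m+2$.
In particular
\begin{equation}\label{lines}
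D\cdot(L-E_i-E_j)\ge2\quad\text{for all } i\ne j.
\end{equation}
Put $t=-K_X\cdot D=3d-\sum m_i$. Lemma \ref{lower}, and Proposition \ref{upper}
with $e=3$ and all $n_i=1$, give $m\le a_D\le t$. Also $t\ge3(2m+2)-7m=6-m$. Hence
$t\ge3$ and $D^2=t-2>0$.

Let $S$ be the set of exceptional curves disjoint from $D$. By the Hodge index
theorem they are pairwise disjoint, so we may contract them to get a del Pezzo
surface $Y\supset D$. An exceptional curve of $Y$ avoids the blown up points, since
$X$ has no curve of self-intersection less than $-1$; it therefore meets $D$. Thus
$K_Y+D$ is non-negative on every exceptional curve, while $(K_Y+D)\cdot D=-2$. So
$Y$ has Picard rank at most 2, and $|S|\ge6$.

By \eqref{lines}, $S$ contains no line. If it contains a cubic $-K_X-E_i$, then
$t=m_i$, so $a_D=m$. This cubic meets every $E_j$, so no $E_j$ lies in $S$, and (i)
holds.

Suppose $S$ contains no cubic. Then it contains a conic, for otherwise six of the
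$m_i$ would vanish and the genus formula would give $(d-1)(d-2)=m(m-1)$, contrary
to $d\ge2m+2$. A conic misses only two of the $E_i$, so $S$ contains at least four
conics. Two conics are disjoint exactly when their pairs of omitted indices
overlap, and four or more mutually overlapping pairs share an index. After
renumbering, therefore, $S\subseteq\{C_1,\dots,C_6,E_7\}$. It follows that
$D\sim nH-\mu G$, where $G$ is one of these seven curves and $n>\mu\ge0$.

The genus formula for $\pi'(D)$ is $(n-1)(n-2)=\mu(\mu-1)$, so either
$(n,\mu)=(2,0)$ or $\mu=n-1$. In the second case $G=C_j$ is impossible, since it
gives $D\cdot(L-E_i-E_j)=n-\mu=1$ for $i\le6$, $i\ne j$. So $G=E_7$, and $n\ge2$
because $H$ has an Ascenzi type. This gives the types in (ii). Moreover
$a_D\le\min(t,d/2)=2n+1$.

Since $a_D\ge m=2n$, it remains to exclude a syzygy $\alpha$ of degree $2n$. Write
$q_i=q_{p_i}$, and represent $p_1,\dots,p_4$ by vectors $v_i\in K^3$ with
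$v_1+\dots+v_4=0$. By the proof of Lemma \ref{lower}, $q_i$ divides the dot product
$\alpha\cdot v_i$. Both have degree $2n$, so $\alpha\cdot v_i=\lambda_iq_i$ with
$\lambda_i\in K$, and $\sum_{i\le4}\lambda_iq_i=0$. Let $c_i$ be an equation of the
conic $\pi(C_i)$. The nonzero form $c_i(\varphi)$ is divisible by
$q_1\cdots q_6/q_i$, and both have degree $10n$, so after scaling they are equal.
Hence the sextic $c_1c_2c_3c_4\sum_{i\le4}\lambda_i/c_i$ vanishes on $\pi(D)$. As
$d\ge10$, this sextic is zero, and reducing it modulo $c_i$ gives $\lambda_i=0$.
The $v_i$ span $K^3$, so $\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seventhm}]
All the types in (ii) occur and are non-Ascenzi. To obtain them, take the proper
transform under $\pi'$ of a general conic, or of a general curve of degree $n$ with
multiplicity $n-1$ at $\pi'(E_7)$. Part (b) now follows from Proposition
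\ref{sevenprop}. For (a), blow up $7-r$ further general points, off the given
curve. Then $m_7=0$, which leaves only the type $(10,4^6,0)$, with gap 0.
\end{proof}

\section{The converse of the parity criterion}\label{converse}

The proof below combines two known techniques. One is the use of Serre duality to
restrict a rigid bundle to an exceptional curve, as in the work of Kuleshov and
Orlov \cite{KO}, \cite[\S3.2]{Ku}. The other is the study of a nilpotent twisted
endomorphism through its kernel, familiar from proofs of generic smoothness for
moduli of rank two bundles (see \cite{Fr}).

\begin{proof}[Proof of Theorem \ref{conv}]
Let $V=\pi^*\Omega_{\pr2}(1)\subset\OO_X^3$, so that $c_1(V)=-L$ and $c_2(V)=1$. On
$\pr2$, the sequence $0\to\Omega\to\Omega(1)^3\to\Omega\otimes T\to0$ gives
$H^1(\Omega\otimes T)=0$. Hence $H^1(X,\End V)=0$. On the other hand,
$(\End V)|_E$ has the summand $\OO_{\pr1}(-\gamma_E)$, whose $H^1$ is nonzero. The
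restriction sequence therefore gives $H^2(X,(\End V)(-E))\ne0$. By Serre duality
there is a nonzero map
$$\theta:V\to V(K_X+E).$$

Both $2K_X+2E$ and $2K_X+E$ meet $E$ negatively, so $h^0(2K_X+2E)=h^0(2K_X)=0$, and
hence also $h^0(K_X+E)=0$. Thus the determinant and the trace of $\theta$ vanish,
and $\theta^2=0$. The kernel of $\theta$ is reflexive of rank one, so it is a line
bundle $\OO_X(-A)$. The image is torsion free, so there is an exact sequence
\begin{equation}\label{ext}
0\to\OO_X(-A)\to V\to{\mathcal I}_Z(A-L)\to0
\end{equation}
with $Z$ finite. Since $\theta^2=0$, the image ${\mathcal I}_Z(A-L)$ embeds in
$\OO_X(K_X+E-A)$. Hence there is a divisor $G\ge0$ with
$$G\sim K_X+E+L-2A.$$
We will show that $G\sim0$ and that $Z$ is empty.

Let $\Gamma\in|-K_X|$ be the proper transform of the smooth cubic through the nine
points. It is nef, with $\Gamma^2=0$ and $\Gamma\cdot E=1$. The map
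$\OO_X(-A)\to\OO_X^3$ is given by three sections $s_j$ of $\OO_X(A)$ which have no
common zero outside $Z$ and satisfy $\sum x_js_j=0$. Their restrictions to $\Gamma$
span a space of dimension at least 2, since otherwise a nonzero linear form would
vanish on the cubic. As $\Gamma$ has genus 1, this gives $A\cdot\Gamma\ge2$, so
$G\cdot\Gamma=4-2A\cdot\Gamma\le0$. Therefore every component of $G$ is orthogonal
to $\Gamma$. In particular $G\cdot K_X=0$, and $E$ is not a component of $G$, so
$G\cdot E\ge0$.

Computing $c_2(V)$ from \eqref{ext}, and using $(K_X+E)^2=-3$, we get
$$0\le4\,{\rm length}(Z)=(2A-L)^2+3=(K_X+E-G)^2+3=G^2-2G\cdot E.$$
By the Hodge index theorem $G^2\le0$, with equality only if the class of $G$ is a
multiple of that of $\Gamma$. It follows that $Z$ is empty, that $G\cdot E=0$, and
that $G\sim c\Gamma$ with $c=G\cdot E=0$.

Thus $2A\sim K_X+E+L\sim(d-2)L-\sum(m_i-1)E_i$, so $d$ is even and the $m_i$ are
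odd. Finally $A\cdot E=d/2-1$, so \eqref{ext} restricts on $E$ to
$$0\to\OO_{\pr1}(1-d/2)\to V|_E\to\OO_{\pr1}(-1-d/2)\to0.$$
This sequence splits because $H^1(\OO_{\pr1}(2))=0$. Hence $\gamma_E=2$.
\end{proof}

\begin{rem}
It is left open in \cite{GHI} whether the blow up at nine generic points has
infinitely many balanced exceptional curves. It does: the orbit $W'[E_1]$ is
infinite by the argument for Theorem \ref{main}(c), and each of its members has
eight even multiplicities, so it is balanced by Theorem \ref{conv}.
\end{rem}

\end{document}
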